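# Spinning Contact Correlators from Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We promote the match between the numbers of tensor structures in conformal correlators and in flat-space amplitudes to a one-to-one linear map. We allow any $n\ge3$ operators in any $d\ge3$ dimensions, in arbitrary Lorentz representations, including spinors and mixed-symmetry tensors. Polynomial amplitudes in $d+1$ dimensions and AdS contact vertices have a common basis at each order in derivatives. The Witten diagrams of this basis are linearly independent for all unitary operator dimensions at which contact diagrams have no pole. For $n=3$ they form a basis of all three-point functions, and the determinant of the map is an explicit product of Gamma functions.

## 1. Introduction

Conformal correlators in $d$ dimensions closely resemble scattering amplitudes in $d+1$ dimensions. Costa, Penedones, Poland and Rychkov [1] showed that, for symmetric traceless operators, the two have the same number of tensor structures. They suggested that a one-to-one correspondence lies behind this equality. For polynomial amplitudes, it should send an amplitude to the contact Witten diagram of the associated AdS vertex.

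The equality of numbers has since been extended to all Lorentz representations [2,3], and the completeness of the building blocks of [1] has been proved [4]. A count of structures does not, however, give the correspondence. Curvature could change the number of independent vertices at a given order in derivatives. A vertex which is not a total derivative could also integrate to zero.

These possibilities have been excluded in special cases. Four-point scalar contact interactions were analyzed in [5]. The Mellin representation [6] handles $n$ scalars for $n\le d+2$, where the $x_{ij}^2$ obey no Gram relations. Sleight and Taronna [7] inverted the map for parity even cubic vertices of symmetric traceless fields. Further cubic constructions, based on weight-shifting operators, appear in [8,9]. To our knowledge there is no result for general spins at $n\ge4$, or for general representations at $n=3$.

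In this paper we prove the correspondence for polynomial amplitudes at every multiplicity and for all representations, in both parity sectors. For three points we also compute its determinant.

**Structure of the paper:** Section 2 describes the on-shell derivatives of a free field in flat space and in AdS. In section 3 we construct a common basis of amplitudes and vertices (Result 1). In section 4 we prove that its Witten diagrams are independent (Result 2) and discuss conserved tensors. Section 5 gives the three-point determinant (Result 3). Section 6 summarizes the rules and their limitations.

## 2. Free Fields

### 2.1 Boundary Operators and Bulk Fields

Let $d\ge3$, $r=\lfloor d/2\rfloor$, $G=\mathrm{Spin}_0(d+1,1)$, $K=\mathrm{Spin}(d+1)$ and $V=\mathbb C^{d+1}$. A primary has a dimension $\Delta$ and an irreducible $\mathrm{Spin}(d)$ representation $\rho$ of highest weight $(l_1,\dots,l_r)$. The mirror image $\rho'$ has $l_r\to-l_r$ for even $d$, and is equivalent to $\rho$ for odd $d$.

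We use the section $P=(1,\omega)$, $\omega\in S^d$, of the embedding-space cone. Let $\mathcal I_\rho$ be the space of polynomial ($K$-finite) sections of the bundle over $S^d$ with fiber $\rho$. By the branching rule, it contains exactly once each $K$-representation
$$\tau=(k,\mu),\qquad k\in l_1+\mathbb Z_{\ge0},$$
where $\mu$ is a $\mathrm{Spin}(d-1)$ highest weight occurring in $\rho$.

Set $\lambda=(l_1,\dots,|l_r|)$ for even $d$. Set $\lambda=(l_1,\dots,l_r,\epsilon)$ for odd $d$, with $\epsilon=0$ for tensors and $\epsilon=\frac12$ for spinors. We grade $\mathcal I_\rho$ by
$$\deg\tau=\sum_j(|\tau_j|-\lambda_j).$$
The degree zero part is the Lorentz representation of the bulk field. Multiplication by $\omega_a$ changes $\tau$ by a weight of $V$. It therefore splits as $\omega_a=\omega_a^++\omega_a^0+\omega_a^-$, according to the change of degree.

The conformal generators outside $K$ act by $X_a=\Delta\,\omega_a-\nabla_{\mathrm{grad}\,\omega_a}$, which defines the module $I(\rho,\Delta)$. The Casimir $C$ of $K$ is $-\nabla^2$ plus a constant, with eigenvalue $\sum_j\tau_j(\tau_j+d+1-2j)$. Hence, as in [10],
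$$X_a=\nu\,\omega_a+\tfrac12[C,\omega_a],\qquad \nu=\Delta-\tfrac d2 .$$
On the component that raises $|\tau_j|$ by one, this equals $(\nu+\kappa)\omega_a$ with $\kappa=|\tau_j|+\frac d2+1-j$. On the reverse component it equals $(\nu-\kappa)\omega_a$. The components of $\omega^0$ preserve $C$.

Let $\gamma$ multiply each $\tau$ by
$$\gamma(\tau;\Delta)=\prod_j(\Delta+\lambda_j+1-j)_{|\tau_j|-\lambda_j}. \tag{2.1}$$
Then $X_a\gamma=\gamma\tilde X_a$, where
$$\tilde X_a=\omega_a^++\nu\,\omega_a^0+(\nu^2-\kappa^2)\,\omega_a^- . \tag{2.2}$$
The commutation relations are polynomial in $\Delta$, so (2.2) defines a module $J(\rho,\Delta)$ for every complex $\Delta$.

This is the space of on-shell derivatives of the AdS field at a point, with $\tilde X_a$ the covariant derivative. Such modules are familiar from the unfolded formalism [11]. The intertwiner $\gamma:J\to I$ assigns to each derivative its bulk-to-boundary propagator at the center of AdS.

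In flat space the momentum is $m\omega_a$. After rescaling by $m^{\deg}$ it becomes
$$\omega_a^++m\,\omega_a^0+m^2\omega_a^- . \tag{2.3}$$
The operators (2.2) and (2.3) have the same leading part, $p_a\equiv\omega_a^+$.

The zeros of $\gamma$ are real. They satisfy $\Delta\le0$ for scalars, $\Delta\le\frac{d-2}2$ for spinors, and $\Delta\le\frac{d-1}2$ for other tensors. Unitarity [12] requires at least $\Delta\ge\frac{d-2}2$, $\frac{d-1}2$ and $\frac d2$, respectively. *Thus $\gamma$ is invertible for every unitary primary other than the identity.*

### 2.2 On-Shell Derivatives

**Lemma 1.** *With $p_a=\omega_a^+$, the space $\mathcal I_\rho$ is a graded module over $\mathbb C[p]/(p^2)$, generated in degree zero. Its depth at $p=0$ is at least $\lceil d/2\rceil$, and it is locally free on the cone $p^2=0$ away from $p=0$.*

**Proof.** We use the geometric method of [13]. Let $h$ be the number of nonzero $l_j$, and let $\mathrm{Gr}$ be the variety of isotropic $h$-planes $U\subset V$. Let $\mathcal E$ be the irreducible homogeneous bundle on $\mathrm{Gr}$ with highest weight $\lambda$. For spinors in odd $d$, take instead the sum $\mathcal E_+\oplus\mathcal E_-$ of the bundles with last entry $\pm\frac12$. Put
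$$\mathcal Z=\{(U,p):p\in U^\perp\},\qquad \mathcal N=H^0(\mathcal Z,\mathcal E).$$

On $\mathrm{Gr}\times V$, the restriction $\mathcal E|_{\mathcal Z}$ has a Koszul resolution with terms $\Lambda^jU\otimes\mathcal E$, $0\le j\le h$. Their irreducible summands have highest weights obtained by lowering $j$ of the first $h$ entries by one. Each such weight pairs to at least $-1$ with every simple coroot. By Bott's theorem, either it is dominant and only $H^0$ survives, or all cohomology vanishes.

Consequently $H^1(\mathcal Z,\mathcal E)=0$. Moreover $\mathcal N$ is generated in degree zero and has a free $\mathbb C[p]$-resolution of length at most $h$.

Define an injective endomorphism $q$ of $\mathcal E|_{\mathcal Z}$ as follows.

- For tensors with $2h<d$, take $q=p^2$.
- For $2h=d$, the line $U^\perp/U$ has an invariant unit vector $e$. Take $q=\pm e\cdot p$, with the sign chosen according to the chirality of $\rho$.
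- For spinors in odd $d$, write $p^2=p_+p_-$ on $U^\perp/U$. Let $q$ exchange $\mathcal E_+$ and $\mathcal E_-$ by multiplication by $p_\pm$.

In each case $p^2$ equals $q$ or $q^2$.

The cokernel of $q-1$ is supported on a bundle over the complex sphere $p^2=1$. The fiber is a connected family of isotropic $h$-planes in $p^\perp$, and the cokernel restricts there to the bundle of highest weight $\rho$. The Borel–Weil theorem and the vanishing of $H^1$ give $\mathcal N/(q-1)\mathcal N=\mathcal I_\rho$, with $p$ acting as $\omega$. For the filtration by degree in $p$, the associated graded module is $\mathcal N/q\mathcal N$.

It remains to identify this grading with $\deg$. Use the sequence $0\to U^\perp/U\to V/U\to U^*\to0$ to filter the degree $k$ part of $\operatorname{coker}q$. In the irreducible quotients, a factor $\mathrm{Sym}^aU^*$ adds $a$ boxes to the first $h$ rows of $\lambda$. A harmonic polynomial of degree $k-a$ on $U^\perp/U$ raises the absolute value of the next entry by $k-a$. This second factor is absent when $2h=d$.

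Every $K$-representation in degree $k$ therefore has $\deg\tau=k$, and $\mathcal N/q\mathcal N\cong(\mathcal I_\rho,\omega^+)$.

This module has projective dimension at most $h+1$. By the Auslander–Buchsbaum formula its depth is at least $d-h\ge\lceil d/2\rceil$. It is annihilated by $p^2$. It is locally free on the punctured cone because that cone is a single orbit of $K_{\mathbb C}$. ∎

The first step of the resolution of $\mathcal N$ imposes transversality, and $q$ is the Klein–Gordon, self-duality or Dirac operator. So the degree $k$ part of $\mathcal I_\rho$ consists exactly of the $k$-th derivatives left independent by the usual free field equations.

## 3. Amplitudes and Vertices

### 3.1 Momentum Conservation

Take $n\ge3$ fields, and grade $\mathcal V=\mathcal I_{\rho_1}\otimes\dots\otimes\mathcal I_{\rho_n}$ by total degree. Let $T_a$ be the sum over the fields of either (2.2) or (2.3), and define
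$$\mathcal H=\mathcal V^K\Big/\Big(\sum_aT_a\mathcal V\Big)^K .$$
We write $\mathcal H_{\le k}$ for the image of the elements of degree at most $k$.

For (2.2), $\mathcal H$ is the space of on-shell AdS vertices modulo total derivatives. For (2.3), it is the space of polynomial amplitudes. When the masses are nonzero, the amplitudes are the invariant polynomial sections over
$$\mathcal K_m=\Big\{\omega_i^2=1,\ \sum_im_i\omega_i=0\Big\}.$$

In all cases the leading part of $T_a$ is $\pi_a=\sum_ip_{i,a}$. We let $\mathcal K_0=\{p_i^2=0,\ \pi=0\}$.

**Lemma 2.** *The $d+1$ components of $\pi$ form a regular sequence on $\mathcal V$. For $n\ge4$, $\mathcal K_0$ is reduced and irreducible of dimension $nd-d-1$, and $\mathcal V/\pi\mathcal V$ is torsion free over its coordinate ring.*

**Proof.** Consider $n'$ nonzero null vectors. Their sum is a submersion to $V$ unless they are all collinear. The collinear configurations with zero sum have dimension $d+n'-2$.

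For $n'\ge3$, momentum conservation therefore has codimension $d+1$, and the collinear locus has a further codimension $(n'-2)(d-1)-1\ge1$. For $n'=2$ momentum conservation has codimension $d$, and $n'=1$ is impossible.

It follows that $\mathcal K_0$ is a complete intersection of the stated dimension. For $n\ge4$ its singular points, where the momenta are collinear or one of them vanishes, have codimension at least two. It is then normal. Being a cone, it is connected, and hence irreducible.

Now localize $\mathcal V$ at the generic point of an irreducible subvariety of $\mathcal K_0$, on which exactly $n'$ momenta are not identically zero. By Lemma 1, the depth is at least $(n-n')\lceil d/2\rceil$ plus the codimension of the subvariety in the product of the $n'$ punctured cones. There are three cases.

- If $n'=n$, the depth is at least $d+1$. It is at least $d+2$ unless the subvariety is a component of $\mathcal K_0$.
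- If $2\le n'<n$, the depth is at least $\lceil d/2\rceil+d\ge d+2$.
- If $n'=0$, the depth is at least $3\lceil d/2\rceil\ge d+2$.

The acyclicity lemma [14] states that a complex $0\to L_s\to\dots\to L_0$ of finitely generated modules over a local ring has no higher homology, provided $\operatorname{depth}L_j\ge j$ and the higher homology has finite length. Apply it to the Koszul complex of $\pi$, at a minimal prime of the support of the higher homology. It shows that this support is empty, so $\pi$ is regular.

Dividing by $\pi$ lowers the depth by $d+1$. For $n\ge4$ the quotient thus has positive depth everywhere except at the generic point of $\mathcal K_0$. It has no other associated prime, so it is torsion free. ∎

### 3.2 A Common Basis

Choose a homogeneous basis $B$ of a graded complement of $(\pi\mathcal V)^K$ in $\mathcal V^K$. This choice involves neither the masses nor the dimensions.

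**Result 1.** *For all complex $m_i$ and $\Delta_i$, the elements of $B$ of degree at most $k$ form a basis both of the flat amplitudes and of the AdS vertices with at most $k$ derivatives. They are counted by*
$$\sum_{b\in B}t^{\deg b}=\int_Kdg\,\det\nolimits_V(1-tg)\prod_{i=1}^n\ \sum_{\tau\subset\mathcal I_{\rho_i}}t^{\deg\tau}\chi_\tau(g), \tag{3.1}$$
*where $dg$ has total mass one and $\chi_\tau$ is the character.*

**Proof.** The leading part of an invariant is a combination of elements of $B$ plus $\pi\cdot v$, with $v\in(V\otimes\mathcal V)^K$. Subtracting that combination and $T\cdot v$ lowers the degree. Hence $B$ spans, with coefficients polynomial in the $m_i$ or $\Delta_i$.

Suppose next that a combination of elements of $B$ equals $T\cdot v$. Choose $v$ of minimal degree, and suppose it is nonzero, with leading part $\bar v$. Since $B$ spans a complement, $\pi\cdot\bar v=0$. By Lemma 2, $\bar v_b=\pi_aw_{ab}$ for some $w\in(\Lambda^2V\otimes\mathcal V)^K$.

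We have $T_bT_aw_{ab}=\frac12[T_b,T_a]w_{ab}=0$. Indeed, the commutator is zero in flat space. In AdS it is a generator of $K$, and an invariant lying in the image of these generators vanishes. So $v_b-T_aw_{ab}$ has the same divergence as $v$ and lower degree, a contradiction.

Finally, (3.1) is the Euler characteristic of the invariant part of the Koszul complex, which has no higher homology. ∎

Integrals like (3.1) are used to count operators in effective theories, where in general they need a correction term [15]. Result 1 shows that for the modules considered here there is none when $n\ge3$.

The proof also gives
$$\operatorname{gr}\mathcal H=(\mathcal V/\pi\mathcal V)^K . \tag{3.2}$$
Applied to scalars in flat space without taking invariants, it gives $\operatorname{gr}\mathbb C[\mathcal K_m]=\mathbb C[\mathcal K_0]$. For $n\ge4$, therefore, $\mathcal K_m$ is also reduced and irreducible of dimension $nd-d-1$.

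## 4. Contact Correlators

### 4.1 The Witten Diagram

For $f\in\bigl(\bigotimes_iI(\rho_i,\Delta_i)\bigr)^K$, define $W(f)=\int_Gdg\;g\cdot f$ at separated points. The Witten diagram of a vertex $b$ is $W(\gamma b)$.

In stereographic coordinates a section takes the form $(1+y^2)^{-\Delta}\tilde f(y)$, with $\tilde f$ its bounded components in an orthonormal frame. With a suitable normalization of $dg$,
$$W(f)=\int\frac{dz\,d^dx}{z^{d+1}}\prod_i\Bigl(\frac z{z^2+(x_i-x)^2}\Bigr)^{\Delta_i}\tilde f\Bigl(\frac{x_1-x}z,\dots,\frac{x_n-x}z\Bigr). \tag{4.1}$$
Put
$$s_0=\sum_j\Delta_j-d,\qquad s_i=\sum_{j\ne i}\Delta_j-\Delta_i ,$$
and let $l^{(i)}$ be the first entry of the highest weight of $\rho_i$.

**Lemma 3.** *The integral (4.1) converges when $s_0,\dots,s_n$ have positive real parts, and it continues meromorphically. Poles can occur only at $s_0=-k$, or at $s_i=-k$ with $k\ge l^{(i)}-\sum_{j\ne i}l^{(j)}$, where $k\in\mathbb Z_{\ge0}$.*

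**Proof.** Each factor $\tilde f_i(w/z)$ is smooth on the closed hemisphere $z^2+w^2=1$, $z\ge0$. Near a boundary point other than the $x_i$, the integrand is $z^{s_0-1}$ times a smooth function. In polar coordinates around $(0,x_i)$, it is $R^{s_i-1}(z/R)^{s_0-1}$ times a smooth function. Taylor expansion gives the convergence and the continuation, with at most simple poles.

For the last restriction, put $x_i=0$. The residue at $s_i=-k$ comes from the order $k$ Taylor term in $(z,x)$ of the factors $j\ne i$. It depends on these factors through their jets at $y=\infty$, where the fiber is $\rho_j'$. It depends on the $i$-th factor through moments $\int x^{\otimes b}z^c\tilde f_i$ over the hemisphere.

These data form tensors in $\rho_i\otimes\bigotimes_{j\ne i}\rho_j'$ with at most $k$ extra vector indices. They are $\mathrm{Spin}(d)$ invariant because $f$ is. Comparing highest weights, they vanish unless $l^{(i)}\le k+\sum_{j\ne i}l^{(j)}$. ∎

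We call $\Delta=(\Delta_1,\dots,\Delta_n)$ *regular* if no $W(f)$ has a pole there. For real dimensions, either of the following conditions is sufficient.

- None of $s_0,\dots,s_n$ is a non-positive integer.
- $s_0>0$, and each twist $\Delta_i-l^{(i)}$ is smaller than the sum of the others.

We will use three properties of $W$. They follow from its definition as a group average and persist under continuation. First, $W$ vanishes on total derivatives, by right invariance of $dg$. Second, it commutes with the Casimir of any pair of points. Third, if $Q$ is a $G$-invariant element of $\bigotimes_iI(\rho_i,-\alpha_i)$ and $f$ is scalar, then
$$W_\Delta(Qf)=Q\,W_{\Delta+\alpha}(f). \tag{4.2}$$
We call such a $Q$ a *polynomial structure*. Examples are $P_{ij}=-2P_i\cdot P_j$ and the blocks $H_{ij}$ of [1]. Equation (4.2) is an algebraic form of the weight-shifting idea [8,16].

### 4.2 Polynomial Structures

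Fix distinct real unit vectors $\omega_i$ and masses $m_i>0$ such that $\sum m_i\omega_i=0$ and the $\omega_i$ span a space of dimension $\min(n-1,d+1)$. For example, place the first $\min(n,d+2)$ of them at the vertices of a regular simplex. This *base point* is a smooth point of $\mathcal K_m$.

Its stabilizer is $K_0=\mathrm{Spin}(d+2-n)$, understood as $\{\pm1\}$ for $n\ge d+1$. The numbers of tensor structures and of independent cross-ratios are [3]
$$N=\dim(\rho_1\otimes\dots\otimes\rho_n)^{K_0},\qquad D=nd-\dim G+\dim K_0 .$$

**Lemma 4.** *There are polynomial structures $Q_1,\dots,Q_N$ which are linearly independent at the base point.*

**Proof.** The bundle with fiber $\rho$ extends algebraically to the punctured complex null cone in $\mathbb C^{d+2}$. By Frobenius reciprocity, its global sections form the sum of the finite-dimensional representations with highest weights $(\alpha,\rho)$, $\alpha\in l_1+\mathbb Z_{\ge0}$. These sections are homogeneous of degree $\alpha$.

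The vectors $P_i=(1,\omega_i)$ span a nondegenerate subspace containing $(1,0)$. Their $G_{\mathbb C}$-orbit is therefore closed in the affine product of cones, and its stabilizer is the complexification of $K_0$. The orbit avoids the tips of the cones.

Restriction of sections to this closed orbit is surjective. It remains surjective on invariants, since $G_{\mathbb C}$ is reductive. Invariant sections on the orbit are the same as $K_0$-invariant vectors in the fiber. Taking homogeneous components gives the $Q_j$. ∎

By analyticity, the $Q_j$ are independent on a dense open set of configurations. Let $\alpha^{(j)}$ be the multidegree of $Q_j$. Given real $\Delta$, we multiply the $Q_j$ by a power of $\prod P_{ik}$ so that each $\Delta+\alpha^{(j)}$ has positive entries and lies in the region of convergence.

### 4.3 Linear Independence

**Result 2.** *Let $\Delta$ be real and regular, and let $\gamma$ be invertible for each field, as it is for unitary operators. Then the correlators $W(\gamma b)$, $b\in B$, are linearly independent. Equivalently, a vertex with vanishing Witten diagram is a total derivative on shell. For $n=3$ these correlators form a basis of all conformal three-point functions.*

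We identify $J$ with $I$ by means of $\gamma$, which preserves degrees. Below, $c$ denotes positive constants independent of $k$.

**Proof for $n=3$.** With the masses of section 4.2, $\mathcal K_m$ is smooth and is a single $K_{\mathbb C}$-orbit. There are thus $N$ amplitudes, and by Result 1 there are $N$ vertices. The space of three-point functions also has dimension $N$ [3].

By (4.2), $W(Q_j)=Q_jW_{\Delta+\alpha^{(j)}}(1)$. The last factor is the integral of a positive function. So $W$ is onto, and hence bijective. ∎

For $n\ge4$ the spaces are infinite dimensional, and we compare their growth with $k$. The argument is modeled on the use of Bernstein's inequality for $\mathcal D$-modules [17].

**Proof for $n\ge4$.** Let $A=\mathbb C[\mathcal K_0]^K$. It is a finitely generated graded domain, whose Krull dimension we call $\delta$. Split it into parts $A^\pm$ that are even and odd under reflections.

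The ring $A^+$ is generated by the $p_i\cdot p_j$, and $A$ is finite over it. The part $A^-$ vanishes for $n\le d+1$. Otherwise it has rank at most one over $A^+$, since multiplication by a nonzero odd element embeds it in $A^+$.

By (3.2), $\delta$ is also the dimension of $\mathcal K_m/\!/K_{\mathbb C}$. Subtracting the dimension of the orbit of the base point from $\dim\mathcal K_m$ gives
$$\delta\le nd-d-1-\dim K+\dim K_0=D. \tag{4.3}$$

*Step 1: a nonzero kernel is large.* The Casimir of the pair $(i,j)$ acts on $\mathcal H$ and preserves $\ker W$. By (2.2), its leading part is a nonzero multiple of $p_i\cdot p_j$. Hence $\operatorname{gr}\ker W$ is an $A^+$-submodule of $\operatorname{gr}\mathcal H$, which is torsion free by Lemma 2 and (3.2). If $\ker W\ne0$, this submodule contains a shifted copy of $A^+$. For large $k$, then,
$$\dim(\ker W)_{\le k}\ge c\,k^\delta . \tag{4.4}$$

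*Step 2: scalars with positive dimensions in the region of convergence.* Here $W$ commutes with reflections, so we may treat the sectors $\mathcal H^\pm$ separately. They have $\operatorname{gr}\mathcal H^\pm=A^\pm$.

Suppose that $W$ has a kernel in one sector. Since $A^\pm$ has rank one, its quotient by the graded kernel is a torsion module. Thus
$$\dim W(\mathcal H^\pm_{\le k})=O(k^{\delta-1}).$$

Now choose $D$ algebraically independent monomial cross-ratios. Multiply all monomials of degree at most $k$ in them by a common power of $\prod P_{ij}$, proportional to $k$. This gives $\binom{k+D}{D}$ independent polynomial structures, all of the same multidegree $\alpha$ and of degree $O(k)$. By (4.2), their diagrams are these same structures times the single positive function $W_{\Delta+\alpha}(1)$.

Therefore $\dim W(\mathcal H^+_{\le k})\ge c\,k^D$. If $A^-\ne0$ then $n\ge d+2$, and multiplying also by $\epsilon(P_1,\dots,P_{d+2})$ gives the same bound for $\mathcal H^-$. This contradicts (4.3). So $W$ is injective for these scalars.

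*Step 3: arbitrary representations.* Consider the vertices $\sum_jQ_jf_j$, with $f_j$ scalar of dimensions $\Delta+\alpha^{(j)}$. The $Q_j$ are pointwise independent on a dense set. Hence (4.2) and Step 2 imply
$$\dim W(\mathcal H_{\le k})\ge N\dim A_{\le k-c}. \tag{4.5}$$

To bound $\dim\mathcal H_{\le k}$ from above, we pass to flat space by Result 1, using the masses of section 4.2. Send an amplitude $f$ to the $N$ scalar amplitudes $\langle Q_j,f\rangle$, formed with the invariant Hermitian product on the fibers over real points. This map is linear over polynomials in the $\omega_i$, so it raises the degree by a bounded amount.

It is also injective. At real points of $\mathcal K_m$ near the base point, the stabilizer is conjugate to $K_0$. The $Q_j$ span its invariants in the fiber, and $f$ takes values in these invariants. If all the products vanish, $f$ vanishes at those points. They are Zariski dense, because the base point is smooth and $\mathcal K_m$ is reduced and irreducible. So $f=0$, and
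$$\dim\mathcal H_{\le k}\le N\dim A_{\le k+c}. \tag{4.6}$$

Subtracting (4.5) from (4.6) gives $\dim(\ker W)_{\le k}=O(k^{\delta-1})$. Comparison with (4.4) shows that $\ker W=0$. ∎

All the maps commute with permutations of identical fields, and the span of $B$ can be chosen invariant under them. Results 1 and 2 therefore also hold with Bose or Fermi symmetry imposed.

### 4.4 Conserved Tensors

Let the $i$-th operator be symmetric traceless, with spin $l\ge1$ and dimension $d-2+l$. The divergence is then an intertwiner to the module of spin $l-1$ and dimension $d-1+l$. On vertices it induces the on-shell gauge variation $\delta_i$ [1], and
$$\partial_i\cdot W(f)=W(\delta_if).$$
Suppose that the hypotheses of Result 2 hold for the fields in both $f$ and $\delta_if$. Applying it to $\delta_if$ gives the following statement.

*A contact correlator is conserved at separated points if and only if its vertex is gauge invariant up to a total derivative.*

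A current has twist $d-2$, and its divergence has twist $d$. By Lemma 3, the statement covers all correlators of $n$ such currents, of any spins, whenever $(n-1)(d-2)>d$. In particular it covers every $n\ge3$ when $d\ge5$.

## 5. The Three-Point Determinant

### 5.1 The Formula

A three-point function is $|x_{12}|^{-s_3}|x_{13}|^{-s_2}|x_{23}|^{-s_1}$ times a structure of weight zero at each point. Fix a basis of these structures, independent of $\Delta$. Let $\mathcal D(\Delta)$ be the determinant of the $N\times N$ matrix of coefficients of the diagrams $W(\gamma b)$.

Changing $B$ multiplies $\mathcal D$ by a constant, because the change of basis is block triangular with constant diagonal blocks. For three scalars $\mathcal D$ is [18]
$$S(\Delta)=\frac{\pi^{d/2}}2\,\frac{\prod_{a=0}^3\Gamma(s_a/2)}{\Gamma(\Delta_1)\Gamma(\Delta_2)\Gamma(\Delta_3)} . \tag{5.1}$$
Closely related scalar formulas are known as Bernstein–Reznikov integrals [19].

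Let $n^{(0)}_L$ be the multiplicity of the spin $L$ symmetric traceless tensor in $\rho_1\otimes\rho_2\otimes\rho_3$. Let $n^{(i)}_L$ be the same multiplicity with $\rho_i$ replaced by $\rho_i'$. For $\mu\subset\rho_i$ and $\{i,j,k\}=\{1,2,3\}$, put
$$N_{i,\mu}=\dim(\mu\otimes\rho_j\otimes\rho_k)^{\mathrm{Spin}(d-1)},\qquad \beta_{i,\mu}(\Delta_i)=\frac{\gamma\bigl((l^{(i)},\mu);\Delta_i\bigr)}{\Gamma(\Delta_i+l^{(i)})}.$$
Then $\sum_Ln_L^{(a)}=\sum_\mu N_{i,\mu}=N$.

**Result 3.** *For arbitrary $\rho_1,\rho_2,\rho_3$, and with a nonzero constant independent of $\Delta$,*
$$\mathcal D(\Delta)=\mathrm{const}\,\prod_{a=0}^3\prod_L\Gamma\Bigl(\frac{s_a+L}2\Bigr)^{n^{(a)}_L}\ \prod_{i=1}^3\prod_{\mu\subset\rho_i}\beta_{i,\mu}(\Delta_i)^{N_{i,\mu}} . \tag{5.2}$$

At any regular complex $\Delta$, the cubic map is thus bijective exactly when no $\beta_{i,\mu}$ with $N_{i,\mu}>0$ vanishes.

To prove (5.2), let $\mathcal R$ be $\mathcal D$ divided by the product on the right. We first locate the possible zeros and poles of $\mathcal R$, and then exclude them by shadow symmetry.

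### 5.2 Zeros and Poles

Expand the vertices $\gamma^{-1}Q_j$ in the basis $B$. By the proof of Result 1, the matrix $M(\Delta)$ of coefficients is rational, with poles only at zeros of $\gamma$. Equation (4.2) gives
$$\det M(\Delta)\;\mathcal D(\Delta)=\mathrm{const}\prod_{j=1}^NS(\Delta+\alpha^{(j)}),\qquad \mathrm{const}\ne0 .$$
So $\mathcal D$ can vanish only on hyperplanes $\Delta_i=c$ with $c<d/2$. By Lemma 3 its poles lie on $s_a\in\mathbb Z_{\le0}$. The product in (5.2) has the same two properties. Hence the divisor of $\mathcal R$ is supported on the hyperplanes
$$s_a=-k\quad(k\in\mathbb Z_{\ge0}),\qquad \Delta_i=c\quad(c<d/2). \tag{5.3}$$

We may assume $N>0$, so that the number of spinors is even. Then $\alpha^{(j)}$ shifts each $s_a$ by an integer, and $\alpha_i^{(j)}-l^{(i)}$ is an integer. It follows that
$$\mathcal R=(\text{rational function})\times\prod_{a=0}^3\Bigl[\frac{\Gamma(s_a/2)}{\Gamma((s_a+1)/2)}\Bigr]^{e_a},\qquad e_a\in\mathbb Z . \tag{5.4}$$

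### 5.3 Shadow Symmetry

Consider first a single field. Let $\iota:\mathcal I_\rho\to\mathcal I_{\rho'}$ be pullback by the antipodal map, multiplied by $(-1)^{\deg}$. It commutes with $K$ and with $\omega^\pm$, and it anticommutes with $\omega^0$. By (2.2), it is an isomorphism $J(\rho,\Delta)\to J(\rho',d-\Delta)$.

For imaginary $\nu$, the operator
$$\mathcal S=\gamma(d-\Delta)\,\iota\,\gamma(\Delta)^{-1}$$
is a unitary intertwiner from $I(\rho,\Delta)$ to $I(\rho',d-\Delta)$. On $L^2(\mathbb R^d)$ it commutes with translations. It is therefore a Fourier multiplier $\sigma(\xi)$, covariant under rotations and homogeneous of degree $-2\nu$.

**Lemma 5.** *On the component $\mu$ of $\rho$ under the rotations fixing $\xi$, the multiplier is*
$$\Bigl(\frac{|\xi|}2\Bigr)^{-2\nu}\frac{\beta_\mu(d-\Delta)}{\beta_\mu(\Delta)}$$
*times an isomorphism independent of $\Delta$.*

**Proof.** Let $\zeta=e_1+ie_2$ and $v$ be highest weight vectors of $V$ and of $(l_1,\mu)$. Then $(\zeta\cdot\omega)^kv$ is a highest weight vector of $(l_1+k,\mu)$. By (2.1), $\mathcal S$ sends it to $(\zeta\cdot\omega)^k\iota v$ times
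$$\frac{\Gamma(d-\Delta+l_1+k)\,\beta_\mu(d-\Delta)}{\Gamma(\Delta+l_1+k)\,\beta_\mu(\Delta)}\ \sim\ k^{-2\nu}\,\frac{\beta_\mu(d-\Delta)}{\beta_\mu(\Delta)} .$$

The value $v(e_1)$ is nonzero. Indeed, the span of the $\mathrm{Spin}(d-1)$ translates of $v$ is stable under the stabilizer of the line $\mathbb C\zeta$ in $K_{\mathbb C}$. The orbit of $e_1$ under this group is open in the complex sphere, so $v(e_1)=0$ would force $v=0$. Thus $v(e_1)$ is a highest weight vector of $\mu\subset\rho$. The same argument applies to $\iota v$.

Center the stereographic coordinates at $e_1$, with $y_1$ along $e_2$, and substitute $y\to y/k$. Then $(\zeta\cdot\omega)^k\to e^{2iy_1}$ boundedly. Test against functions whose Fourier transforms are smooth and compactly supported away from zero. Homogeneity of $\sigma$ cancels the factor $k^{-2\nu}$, and the limit is
$$\sigma(2e_2)\,v(e_1)=\frac{\beta_\mu(d-\Delta)}{\beta_\mu(\Delta)}\,(\iota v)(e_1).$$
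Covariance and homogeneity give the claim. ∎

We now use primes for the replacement $(\rho_1,\Delta_1)\to(\rho_1',d-\Delta_1)$, and take $B'=\iota B$. Then
$$(s_0',s_1',s_2',s_3')=(s_1,\ s_0,\ d-s_3,\ d-s_2). \tag{5.5}$$
The multiplicities are exchanged as $n^{(0)}\leftrightarrow n^{(1)}$ and $n^{(2)}\leftrightarrow n^{(3)}$, since reflecting all three representations leaves them unchanged.

As in [20], we evaluate the shadow transform in Fourier space with $x_3=\infty$. Take $\operatorname{Re}\Delta_1=\operatorname{Re}\Delta_2=d/2$ and $0<\operatorname{Re}\Delta_3<d$. Both the primed and unprimed diagrams then converge. For $f=\sum f_1\otimes f_2\otimes f_3$, written in flat coordinates, (4.1) becomes
$$|x_{12}|^{-s_3}Y(\hat x_{12})=\int_0^\infty\frac{dz}{z^{1+s_3}}\,\Phi(x_{12}/z),\qquad \Phi(y)=\sum\int d^dw\,f_1(y+w)f_2(w)f_3(\infty).$$
Here $Y$ is a rotation-covariant function with values in $\rho_1\otimes\rho_2\otimes\rho_3'$. The space of such functions contains $n^{(3)}_L$ independent harmonics of each degree $L$.

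Replacing $f_1$ by $\mathcal Sf_1$ multiplies the Fourier transform of $\Phi$ by $\sigma$. The integral of the absolute value is bounded by a multiple of $|x_{12}|^{-\operatorname{Re}s_3}$, which is locally integrable. We may therefore exchange the $z$ integral with a test function. Since $s_3'=s_3-2\nu_1$, the Fourier transform of $|x|^{-s_3'}Y'$ equals $\sigma(\xi)$ times that of $|x|^{-s_3}Y$, for $\xi\ne0$.

For a spherical harmonic $Y_L$, the Fourier transform of $|x|^{-s}Y_L(\hat x)$ is [21]
$$\pi^{d/2}(-i)^L\,2^{d-s}\,\frac{\Gamma(\frac{d-s+L}2)}{\Gamma(\frac{s+L}2)}\;|\xi|^{s-d}\,Y_L(\hat\xi).$$
At fixed $\hat\xi$, the component $\mu$ of $\rho_1$ accounts for $N_{1,\mu}$ of the $N$ structures. Take determinants and use Lemma 5 and (5.5). The powers of $2$ cancel, leaving
$$\frac{\mathcal D'}{\mathcal D}=\mathrm{const}\,\prod_L\frac{\Gamma(\frac{s_2'+L}2)^{n_L^{(3)}}\,\Gamma(\frac{s_3'+L}2)^{n_L^{(2)}}}{\Gamma(\frac{s_2+L}2)^{n_L^{(2)}}\,\Gamma(\frac{s_3+L}2)^{n_L^{(3)}}}\ \prod_\mu\Bigl[\frac{\beta_{1,\mu}(d-\Delta_1)}{\beta_{1,\mu}(\Delta_1)}\Bigr]^{N_{1,\mu}} .$$
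The product in (5.2) has exactly this ratio. Hence $\mathcal R'=\mathrm{const}\cdot\mathcal R$, and by continuation this holds for all $\Delta$. Relabeling the operators gives the same relation for operators 2 and 3.

The reflection (5.5) takes the hyperplanes $s_2=-k$, $s_3=-k$ and $\Delta_1=c$ out of the list (5.3). So they are not in the divisor of $\mathcal R$, for any choice of representations. Relabeling excludes $s_1=-k$, $\Delta_2=c$ and $\Delta_3=c$ as well. The reflection takes the remaining hyperplanes $s_0=-k$ to $s_1'=-k$, which have just been excluded.

Thus $\mathcal R$ has no zeros or poles. In (5.4) all the $e_a$ must vanish, and the rational function is a nonzero constant. This proves Result 3. ∎

### 5.4 Examples

For two scalars and a spin $l$ tensor, $N=1$ and $L=l$. Equation (5.2) becomes
$$\mathcal D\propto\frac{\prod_a\Gamma(\frac{s_a+l}2)}{\Gamma(\Delta_1)\Gamma(\Delta_2)\Gamma(\Delta_3+l)},$$
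in agreement with [22].

For two vectors and a scalar in $d\ge4$, we have $L=0,2$, and $\mu$ is a scalar or a vector. Therefore
$$\mathcal D\propto\frac{(\Delta_1-1)(\Delta_2-1)}{\Delta_1^2\Delta_2^2}\;s_0s_1s_2s_3\,S(\Delta)^2 .$$
At $\Delta_i=1$ the propagator is a gradient, and the vertex $\phi F_1\cdot F_2$ drops out.

For two hook tensors $(2,1)$ and a scalar in $d\ge7$, we have $L=0,2,2,4$ and $\mu=(1),(2),(1,1),(2,1)$. The determinant is
$$\mathcal D\propto\frac{\prod_a\Gamma(\frac{s_a}2)\,\Gamma(\frac{s_a}2+1)^2\,\Gamma(\frac{s_a}2+2)}{\Gamma(\Delta_3)^4}\ \prod_{i=1,2}\frac{\Delta_i^2(\Delta_i-2)^2}{\Gamma(\Delta_i+2)^4}.$$

## 6. Summary and Conclusions

The correspondence proposed in [1] holds for polynomial amplitudes in the following form.

- **Basis.** One set $B$, counted by (3.1), is a basis of flat amplitudes and of AdS vertices at every order in derivatives, for all masses and dimensions.
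- **Map.** Expand an amplitude in $B$, read the same combination as an AdS vertex, and evaluate its diagram with (4.1).
- **Independence.** At regular unitary dimensions this is a bijection onto the contact correlators. Equation (3.1) therefore also counts these correlators.
- **Three points.** The image is the whole space of three-point functions, and the determinant is (5.2).

The map is canonical on the terms with the most derivatives. A different choice of $B$ changes it by terms with fewer derivatives, as a reordering of covariant derivatives would.

Three questions remain outside our results. We have not treated amplitudes with exchange poles, or the extremal dimensions at which contact diagrams diverge. For gauge fields we have shown that conservation is equivalent to gauge invariance in AdS, but not that every gauge invariant flat amplitude has a gauge invariant AdS completion.
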